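\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand\Sn{\mathfrak{S}_{n}}
\newcommand\E{\mathbb{E}}
\newcommand\cA{\mathcal{A}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\KL{\operatorname{KL}}
\newcommand\TV{\operatorname{TV}}
\newcommand\tr{\operatorname{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}
\title{A Minimax Theory of Incomplete Rankings\\ for Arbitrary Observation Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Preference data usually consist of rankings of small subsets of a large catalog, and these subsets are presented with very unequal frequencies. When nothing is assumed about the population, it is known which parameters such data identify. How accurately they can be learned under a given design has remained open.

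This article determines the minimax risk for every observation design and every sample size $N$. It is $D/N$, where the effective dimension $D$ is obtained by solving one scalar equation per item. The bounds match up to factors that are polynomial in the size of the rankings, logarithmic in the accuracy, and independent of the number of items. A single estimator attains the upper bound without knowing the design. We also give a necessary and sufficient condition, tight up to polynomial losses, for information to transfer to subsets that the design never presents. Finally, the rate is attained in polynomial time, up to a logarithm, for pairwise comparisons, whereas attaining it for triples would contradict a standard hardness conjecture.
\end{abstract}

\section{Introduction}

Customers, voters and annotators rarely order a whole catalog. Each of them ranks the few items that were presented, and these change from one observation to the next. Popular items are compared repeatedly, others a handful of times, and most subsets never. Parametric models pool such observations by describing every item with one score. This is efficient, but it leaves little room for heterogeneous tastes.

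Sibony, Cl\'emen\c{c}on and Jakubowicz \cite{SCJ16} proposed to assume only that all observations are induced by one distribution over the full rankings of the $n$ items. They isolated two tasks: to \emph{consolidate} information on the observed subsets, and to \emph{transfer} it to unseen ones. Their multiresolution analysis (MRA) describes the parameters that a design identifies. However, there are of order $n^k$ such parameters for rankings of size $k$, and the MRA only moves information between nested subsets. They leave open how to transfer it further, and expect that a regularity assumption is needed.

The purpose of this article is to find out what is achievable for both tasks without any such assumption, design by design.

\subsection{Our contributions}

\begin{enumerate}
\item We determine the minimax risk for an arbitrary design, mixing subsets of arbitrary sizes (Theorem \ref{th:main}). The formula captures the factorial dependence on the sizes. It also shows that only the sizes and frequencies of the subsets containing each item matter. The way these subsets overlap does not. For bounded sizes, the result extends to rankings with ties and to choice data.
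\item We characterize transfer to an arbitrary target distribution of $k$-subsets (Theorem \ref{th:transfer}). It is governed by the distance, in cut norm, from the target to the reweightings of the design.
\item We show that the computational picture changes between pairs and triples (Section \ref{sec:computation}).
\end{enumerate}

\subsection{Related work}

Design-dependent minimax bounds are known for parametric ranking models \cite{HOX,Shah}. Model-free estimation of the marginals was studied in \cite{SCJ15,SCJ16}. For choice data, the unrestricted model is treated in \cite{FJS}, and \cite{CGKPT} determines the size of the subsets needed to predict all choices.

The closest rates come from matrix and tensor completion under a max-norm or atomic-norm constraint \cite{CZ,GPY}. These works obtain an upper bound of order $\sqrt{n/N}$ under general sampling, and show that it is optimal for nearly uniform sampling. A sample size linear in $n$ is thus to be expected for rankings of bounded size. To our knowledge, no matching bounds were known for each design, or for growing sizes.

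Discrepancy gives sufficient conditions for completion from a fixed pattern \cite{HSS,LS,FNPPW,HZ}, and the upper bound in Theorem \ref{th:transfer} adapts the argument of \cite{HSS}. A necessary and sufficient condition for dense matrix patterns is given in \cite{Chatterjee}.

Several tools are borrowed. The upper bound in Theorem \ref{th:main} combines the coding method of \cite{YB} with Maurey's sampling argument, used for ranking models in \cite{CKT}. The lower bound uses the Hoeffding decomposition of order patterns, as in \cite{MMZ}, and the passage from global to local entropy in convex sets \cite{YB,Neykov}.

\subsection{Outline of the paper}

Section \ref{sec:setting} defines the setting and Section \ref{sec:results} states the main results. They are proved in Sections \ref{sec:upper} to \ref{sec:transfer}. Section \ref{sec:computation} deals with computation and Section \ref{sec:discussion} with what remains open. Two technical proofs are left to the Appendix.

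\section{Setting}\label{sec:setting}

We follow \cite{SCJ16}. A \emph{ranking model} is any probability distribution $p$ on the set $\Sn$ of full rankings of $[n]=\{1,\dots,n\}$. The ranking induced by $\sigma\in\Sn$ on $A\subset[n]$ is denoted by $\sigma_{|A}$. The marginal on $A$ of a function $f$ on $\Sn$ is $M_Af(\pi)=\sum_{\sigma:\,\sigma_{|A}=\pi}f(\sigma)$, and we write $P_A=M_Ap$.

An \emph{observation design} is a distribution $\nu$ on the subsets $A$ with $2\le|A|\le K$. Its support is $\cA$. The data are $N\geq1$ independent couples $(A_i,\Pi_i)$, where $A_i\sim\nu$ and then $\Pi_i\sim P_{A_i}$. An estimator returns a distribution $\widehat P_A$ for every $A$, whether or not $A$ occurs in the data. For a loss $\Delta$, the minimax risk is
\[
R_N^{\Delta}(\nu)=\inf_{\widehat P}\sup_p\ \E\sum_A\nu(A)\,\Delta(P_A,\widehat P_A).
\]
We use the Kullback--Leibler divergence $\KL(P,Q)=\sum P\log(P/Q)$, the squared Hellinger distance $H^2(P,Q)=\sum(\sqrt P-\sqrt Q)^2\le\KL(P,Q)$, and the total variation distance $\TV$. The letters $c,C$ denote positive constants that may change from line to line. They are absolute unless stated otherwise.

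The lower bounds rely on two published inequalities.
\begin{itemize}
\item[(B)] \emph{Birg\'e's inequality} \cite[Corollary 2.18]{Massart}. If $M\ge2$ distributions have pairwise divergences at most $\frac12\log M$, then every test between them errs with probability at least $1/7$ under one of them.
\item[(S)] \emph{Small ball inequality} \cite[Corollary 2.4]{RV}. If $\theta$ is a vector of independent uniform signs and the matrix $U$ has operator norm at most $1$, then for every $y$,
\[
\mathbb P\left(\|U\theta-y\|_2<\tfrac12\|U\|_{HS}\right)\le2\exp\left(-c\|U\|_{HS}^2\right).
\]
\end{itemize}

\section{Main results}\label{sec:results}

\subsection{The effective dimension of a design}

For $A\in\cA$, let $w_A=N\nu(A)$ be its expected number of occurrences and $m_A=|A|!$ its number of rankings. Set $w(a)=\sum_{A\ni a}w_A$ and, for $r\ge0$,
\[
s_A(r)=\min\left\{w_A,\ m_A,\ \frac{w_Am_A}{r}\right\}.
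\]
This function is continuous and nonincreasing. It is constant on $[0,2]$, because $m_A\ge2$.

\begin{definition}[Effective dimension]
The \emph{resolution} of an item $a$ is the unique solution $r_a\ge0$ of
\begin{equation}\label{eq:resolution}
r_a=\sum_{A\ni a}s_A(r_a).
\end{equation}
The \emph{effective dimension} of the design is $D=\sum_ar_a$.
\end{definition}

One can think of $r_a$ as the number of types of individuals whose opinion on $a$ the data can resolve. Since $r_a\le w(a)$, one has $0<D\le KN$. Throughout, we set
\[
\rho=D/N\qquad\text{and}\qquad\ell=\log(eK/\rho)\ge1.
\]

\subsection{Consolidating information}

\begin{theorem}[Minimax risk of every design]\label{th:main}
For all $n$, $K$, $N$ and $\nu$,
\[
\frac{c}{K^8\ell^2}\,\frac DN\ \le\ R_N^{H^2}(\nu)\ \le\ R_N^{\KL}(\nu)\ \le\ CK^2\ell\,\frac DN.
\]
The upper bound is attained by an estimator that does not depend on $\nu$.
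\end{theorem}

The proof also covers \emph{rankings with ties}. Each $A$ then comes with a list of at least two block sizes, and one only observes the partition of $\sigma_{|A}$ into consecutive blocks of these sizes. The choice of a best item is the case $(1,|A|-1)$. Here $P_A$ denotes the law of the observation and $m_A$ its number of possible values.

\begin{corollary}[Ties, choices and other losses]\label{cor:ties}
With constants depending on $K$ only, the minimax risk lies between $c\rho/\ell^2$ and $C\rho\ell$ for each of the losses $\KL$, $H^2$, $\TV^2$ and $\|\cdot\|_2^2$, with or without ties.
\end{corollary}

\begin{example}[Regular designs]
Let $\nu$ be uniform on $M$ subsets of size $k$ that cover all items equally often. Then
\[
\rho=\min\left\{k,\ \sqrt{\frac{k\,k!\,n}{N}},\ \frac{k\,k!\,M}{N}\right\}.
\]
Up to a factor of order $k$, the last term is the number of identifiable parameters in \cite{SCJ16} divided by $N$. The middle term does not depend on $M$. In particular, for the uniform design on all $k$-subsets, the sample size needed to reach risk $\varepsilon$ is $\min\{k!\,n/\varepsilon^2,\ k!\binom nk/\varepsilon\}$, up to powers of $k$ and $\log(1/\varepsilon)$, as soon as $\varepsilon\le k^{-C}$.
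\end{example}

\begin{example}[Consistency]
Equation \eqref{eq:resolution} gives
\[
\min\{1,w(a)\}\le r_a\le\min\left\{w(a),\sqrt{K!\,w(a)}\right\}.
\]
Let $n_N=\sum_a\min\{1,w(a)\}$, which is of the order of the expected number of distinct items in the data. By the Cauchy--Schwarz inequality, $n_N\le D\le\sqrt{K\,K!\,Nn_N}$. Hence, for bounded $K$, a sequence of designs allows consistent estimation if and only if $n_N=o(N)$.
\end{example}

\begin{example}[Long-tailed catalogs]
Fix $k$ and $\alpha>1$. Let $\nu(A)\propto\prod_{a\in A}a^{-\alpha}$ on the $k$-subsets, with $n\ge N^{1/\alpha}$, so that $w(a)\asymp Na^{-\alpha}$. Choose $\beta\le1$ with $1/\alpha<\beta<1/(\alpha-1)$. The bound $s_A(r)\le k!(w_A/r)^\beta$ gives $r_a=O(w(a)^{\beta/(1+\beta)})$. Using this for $a\le N^{1/\alpha}$, together with the bounds of the previous example, one finds $D\asymp N^{1/\alpha}\asymp n_N$. The unrestricted model thus has the effective dimension of a model with one score per observed item.
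\end{example}

\subsection{Transferring information}

Now let $\mu$ be any \emph{target} distribution on the subsets of size $k$, with $2\le k\le K$. Its support may be disjoint from $\cA$. The data are still drawn from $\nu$, and the minimax error is
\[
\mathcal E_N(\nu,\mu)=\inf_{\widehat P}\sup_p\ \E\sum_B\mu(B)\TV(P_B,\widehat P_B).
\]
Given disjoint sets $V_1,\dots,V_k\subset[n]$, the family of $k$-subsets with one item in each $V_i$ is called a \emph{box}. The \emph{cut norm} $\|\lambda\|_\square$ of a real function $\lambda$ on $k$-subsets is the largest absolute value of its sum over a box. Let $\bar\nu(B)=\sum_{A\supset B}\nu(A)$.

\begin{definition}[Transfer cost]
For $x>0$, set
\[
\kappa(x)=\min_\lambda\left\{\|\mu-\lambda\|_\square+\Big(\frac1x\sum_B\frac{\lambda(B)^2}{\bar\nu(B)}\Big)^{1/2}\right\},
\]
where $\lambda$ ranges over the real functions that vanish wherever $\bar\nu$ does, and $0/0=0$.
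\end{definition}

\begin{theorem}[Criterion for transfer]\label{th:transfer}
With constants depending on $K$ only, for all $n$, $N$, $\nu$ and $\mu$,
\[
c\,\kappa(N)\ \le\ \mathcal E_N(\nu,\mu)\ \le\ C(\log n)^{k-1}\,\kappa\Big(\frac N{n\log n}\Big)^{1/2}.
\]
\end{theorem}

For bounded $K$, an error $n^{-\Omega(1)}$ is therefore achievable from polynomially many observations if and only if $\kappa(n^{O(1)})=n^{-\Omega(1)}$. The factor $n$ between the two sample sizes cannot be removed from this statement. Indeed, if $\mu=\nu$ is uniform on pairs, then $\kappa(x)\le x^{-1/2}$, while Corollary \ref{cor:ties} bounds the error away from zero for $N\le n$.

\begin{example}
Draw $M$ subsets from $\mu$ once and for all, and let $\nu$ be their empirical distribution. There are at most $(k+1)^n$ boxes, so $\|\mu-\nu\|_\square=O(\sqrt{n/M})$ with high probability. A fixed questionnaire of $n(\log n)^{O(1)}$ subsets thus gives vanishing error on the whole target. Conversely, let $\mu$ be uniform on pairs, and suppose that no member of $\cA$ meets both of two given disjoint sets of size $n/3$. Then $\kappa\ge2/9$ and transfer fails, even if the design is connected.
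\end{example}

\section{The construction of the estimator}\label{sec:upper}

We prove the upper bound in Theorem \ref{th:main}. In this section and the next one, we set $r^*=2K\,K!/\rho$, so that $\log r^*\le CK^2\ell$.

\subsection{Reduction to coding}

For a sequence of subsets $\mathbf A=(A_1,\dots,A_{N+1})$, write $P_{\mathbf A}=\bigotimes_iP_{A_i}$. Choose a distribution $Q_{\mathbf A}$ that attains
\[
\operatorname{Red}(\mathbf A)=\min_Q\max_p\KL(P_{\mathbf A},Q).
\]
It has full support, since $p$ may be uniform. Given the data, a subset $A$ and $1\le t\le N+1$, form the sequence $\mathbf A=(A_1,\dots,A_{t-1},A,A_t,\dots,A_N)$. Let $\widehat P^{\,t}_A$ be the law of the $t$-th coordinate under $Q_{\mathbf A}$, given that the previous ones equal $\Pi_1,\dots,\Pi_{t-1}$. The estimator is
\[
\widehat P_A=\frac1{N+1}\sum_{t=1}^{N+1}\widehat P_A^{\,t}.
\]
It does not involve $\nu$. By convexity and the chain rule, its risk is at most $\E\operatorname{Red}(\mathbf A)/(N+1)$, where $\mathbf A\sim\nu^{\otimes(N+1)}$. It remains to show that $\E\operatorname{Red}(\mathbf A)\le CK^2\ell D$.

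\subsection{Describing each item at its own resolution}

Set $q_a=\lfloor\min\{r_a,r^*\}\rfloor$ and $q_A=\min_{a\in A}q_a$. The number $q_A+1$ exceeds $r^*$ or one of the $r_a$ with $a\in A$. Hence, by \eqref{eq:resolution},
\begin{equation}\label{eq:budget}
\sum_As_A(q_A+1)\le\sum_A\sum_{a\in A}s_A(r_a)+\frac{NK!}{r^*}\le2D.
\end{equation}
Call $A$ \emph{heavy} if $s_A(q_A+1)=m_A$, and \emph{light} otherwise. We fix $\mathbf A$ and build a candidate $Q$ as the product of a heavy part and a light part.

The function $\Phi(x,y)=y\log(e(1+x/y))$ is increasing in both variables, and
\[
\sum_i\log\binom{x_i+y_i}{y_i}\le\log\binom{\sum_i x_i+\sum_i y_i}{\sum_i y_i}\le\Phi\Big(\sum_ix_i,\sum_iy_i\Big).
\]

\noindent{\bf Heavy subsets.} Suppose that a heavy $A$ occurs $t$ times. On these coordinates we use the mixture of the $P^{\otimes t}$, with $P$ uniform on the simplex. It dominates every $P^{\otimes t}$ divided by $\binom{t+m_A-1}{m_A-1}$. By \eqref{eq:budget}, the heavy subsets contribute at most $\Phi(2N,2D)\le C\ell D$ to the divergence.

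\medskip\noindent{\bf Light subsets.} To a sequence of full rankings $\sigma^1,\sigma^2,\dots$ associate the distributions
\[
Q_A(\pi)=\frac{1+\#\{j\le q_A:\sigma^j_{|A}=\pi\}}{q_A+m_A}.
\]
We first count the families $(Q_{A_i})_{A_i\text{ light}}$ that arise. The ranking $\sigma^j$ matters only through at most $NK^2$ comparisons between the $n_j$ items that have $q_a\ge j$. These comparisons define hyperplanes in $\mathbb R^{n_j}$, so they have at most $\binom{NK^2+n_j}{n_j}$ joint outcomes. Only indices $j\le r^*$ occur, and $\sum_jn_j=\sum_aq_a\le D$. The logarithm of the number of families is thus at most
\[
\Phi(r^*NK^2,D)\le CK^2\ell D.
\]
The light part of $Q$ is the uniform mixture of the corresponding product distributions.

Now draw the $\sigma^j$ independently from $p$. A binomial variable $Y$ with parameters $(q,x)$ satisfies $\E(1+Y)^{-1}\le1/((q+1)x)$. By Jensen's inequality,
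\[
\E\KL(P_A,Q_A)\le\log\sum_\pi P_A(\pi)^2\,\E\frac1{Q_A(\pi)}\le\log\frac{q_A+m_A}{q_A+1}\le K^2\min\Big\{1,\frac{m_A}{q_A+1}\Big\}.
\]
For each $p$, some family does at least as well as this average. Therefore
\[
\operatorname{Red}(\mathbf A)\le CK^2\ell D+K^2\sum_{i:\,A_i\text{ light}}\min\Big\{1,\frac{m_{A_i}}{q_{A_i}+1}\Big\}.
\]
The expectation of the last sum is at most $2\sum_{A\text{ light}}s_A(q_A+1)\le4D$. This concludes the proof. \qed

\section{The construction of the lower bound}\label{sec:lower}

We perturb a mixture of $r$ random rankings, independently for each item and each component. The main difficulty is to show that these perturbations move the marginals in many independent directions, however the subsets overlap. This relies on the following lemma, which says that a constant fraction of a ranking depends on all its items jointly. It is an analogue, for independent utilities, of the fact that the top scale of the MRA has dimension at least $k!/3$ \cite{SCJ16}.

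\begin{lemma}[Weight of the top scale]\label{lem:top}
Let $u_1,\dots,u_k$ be independent and uniform on $[0,1]$, and let $f(u)$ be the Dirac function of the ranking they induce. Denote by $\E_b$ the integration over $u_b$. Then
\[
\tau_k:=\E\Big\|\prod_{b=1}^k(\mathrm{Id}-\E_b)f\Big\|_2^2\ge\tau\qquad\text{for all }k\ge2,
\]
where $0<\tau\le1$ is absolute. For rankings with ties and $k\le K$, the same holds with $\tau$ depending on $K$.
\end{lemma}

The proof is given in Appendix \ref{app:top}.

\subsection{Choosing a scale}

Let $G(r)=\sum_a\min\{r,\sum_{A\ni a}s_A(r)\}$. By \eqref{eq:resolution}, the items with $r_a>r^*$ contribute at most $KN\,K!/r^*=D/2$ to $D$. Every other item contributes at least $r_a/2$ to $G(r)$, where $r$ is the largest power of two not exceeding $\max\{1,r_a\}$. Hence there is an integer $r\ge1$ with $G(r)\ge cD/(K^2\ell)$.

Keeping only the subsets of one well-chosen size $k$ loses at most a factor $K$ in $G(r)$. For $I\subset[n]$ and $a\in I$, define
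\[
\cA_a=\{A\in\cA:|A|=k,\ A\cap I=\{a\}\}\qquad\text{and}\qquad g_a=\min\Big\{r,\sum_{A\in\cA_a}s_A(r)\Big\}.
\]
The families $\cA_a$ are disjoint. Put each item in $I$ independently with probability $1/K$. For $a\in A$, the event $A\cap I=\{a\}$ then has probability at least $1/(eK)$. Since $\min\{r,x\}\ge(x/y)\min\{r,y\}$ for $0\le x\le y$, we can fix $I$ such that
\begin{equation}\label{eq:g}
g:=\sum_{a\in I}g_a\ge\frac{G(r)}{eK^2}\ge\frac{cD}{K^4\ell}.
\end{equation}
We also fix numbers $0\le t_A\le s_A(r)$ with $\sum_{A\in\cA_a}t_A=g_a$.

\subsection{A convex family of ranking models}

Draw independent uniform utilities $u_a^j$ for $a\in[n]$ and $v_a^j$ for $a\in I$, where $1\le j\le r$. For $\theta\in[-1,1]^{I\times[r]}$, define the model $p^\theta$ as follows. With probability $1/2$, output a uniform ranking. Otherwise pick $j$ uniformly and rank the items by utility. An item $a\notin I$ has utility $u_a^j$. Independently, each $a\in I$ has utility $u_a^j$ with probability $(1+\theta_{a,j}/K)/2$, and $v_a^j$ otherwise.

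Let $\cQ$ be the convex hull of the $p^\theta$, and let $P^0_A=M_Ap^0$. Since $(1-1/K)^K\ge1/4$ and $(1+1/K)^K\le e$, every $p\in\cQ$ satisfies $P^0_A/4\le P_A\le eP_A^0$ for all $A\in\cA$. Define the seminorm
\[
\|f\|_*^2=\sum_{A\in\cA}w_A\sum_\pi\frac{M_Af(\pi)^2}{P_A^0(\pi)}.
\]
For $p,p'\in\cQ$, it follows that $\|p-p^0\|_*\le2\sqrt N$ and
\begin{equation}\label{eq:equivalence}
\frac{\|p-p'\|_*^2}{4e}\le\sum_Aw_AH^2(P_A,P'_A)\le\sum_Aw_A\KL(P_A,P'_A)\le4\|p-p'\|_*^2.
\end{equation}
The third quantity is the divergence between the two laws of the dataset. Notice that these sums involve the whole design.

For $A\in\cA_a$, let $z_A^j$ be the Dirac function of the ranking of $A$ by $u^j$, minus the one obtained when $u_a^j$ is replaced by $v_a^j$. As $A$ contains only one item of $I$,
\begin{equation}\label{eq:linear}
M_Ap^\theta=P_A^0+\frac1{4Kr}\sum_{j=1}^r\theta_{a,j}z_A^j.
\end{equation}
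Let $W_a$ be the matrix whose $j$-th column is $(\sqrt{t_A/r}\,z_A^j)_{A\in\cA_a}$. Its columns are IID, with squared norm at most $2g_a/r$. For a matrix $V$ with singular values $\varsigma_i$, set $\varphi(V)=\sum_i\min\{1,\varsigma_i^2\}$.

\begin{lemma}[Number of independent directions]\label{lem:spectral}
For each $a\in I$, one has $\E\varphi(W_a)\ge c_1g_a$ with $c_1=\tau^3/20$.
\end{lemma}

\begin{proof}
Let $Z=(\sqrt{t_A}z_A^1)_{A\in\cA_a}$ and $\Omega=\E W_aW_a^\top=\E ZZ^\top$, so that $\tr\Omega\le2g_a$. Keeping $(u_a^1,v_a^1)$ fixed, write the Hoeffding decomposition $Z=\sum_BZ_B$ in the variables $(u_b^1)_{b\notin I}$. By orthogonality, $\Omega=\sum_B\E Z_BZ_B^\top$.

All members of $\cA_a$ have size $k$. For $|B|=k-1$, the vector $Z_B$ is therefore supported on the single block $A=B\cup\{a\}$. The sum $\Theta$ of the corresponding terms is block-diagonal, and $\Theta\preceq\Omega$. Its block $A$ has trace $2\tau_kt_A$, because $u_a^1$ and $v_a^1$ are independent copies. This block is also dominated by $t_A\E z_A^1(z_A^1)^\top$. Both rankings in $z_A^1$ are uniform, so the latter matrix has norm at most $4t_A/m_A\le4$. Thus $\tr\Theta\ge2\tau g_a$ and $\|\Theta\|\le4$.

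Let $\Lambda$ be the projection on the eigenspaces of $\Omega$ with eigenvalue at most $8/\tau$. Its kernel has dimension at most $\tau g_a/4$. Hence
\[
\tr(\Lambda\Omega)\ge\tr(\Lambda\Theta)\ge2\tau g_a-\tau g_a=\tau g_a.
\]
The matrix $S=\Lambda W_aW_a^\top\Lambda$ thus satisfies $\E\tr S\ge\tau g_a$. Separating equal and distinct columns, and using $g_a\le r$, we also get
\[
\E\tr S^2\le r(2g_a/r)^2+\tr\big((\Lambda\Omega)^2\big)\le4g_a+16g_a/\tau\le20g_a/\tau.
\]
Finally, $\min\{1,x\}\ge2\beta x-\beta^2x^2$ for $x\ge0$ and $0\le\beta\le1/2$. Taking $\beta=\tau^2/20$ gives $\E\varphi(W_a)\ge\E\varphi(\Lambda W_a)\ge\tau^3g_a/20$.
\end{proof}

\subsection{The entropy of the family}

Let $L=C_0K^2$, and call $A\in\cA_a$ \emph{good} if $P_A^0\le L/\min\{r,m_A\}$ everywhere. One has
\[
P^0_A(\pi)=\frac1{2m_A}+\frac{Y_\pi+Y'_\pi}{4r},
\]
where $Y_\pi$ and $Y'_\pi$ are binomial with parameters $(r,1/m_A)$. Chernoff's bound gives $\mathbb P(Y_\pi\ge x)\le2^{-x}$ for $x\ge6r/m_A$. We apply it with $x=L\max\{1,r/m_A\}$. The probability that $A$ is not good is then at most $2K!\,2^{-L}$, which is below $c_1/4$ if $C_0$ is large enough.

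Let $W$ be the block-diagonal matrix formed by the $W_a$. Let $V$ be obtained from $W$ by setting to zero the rows of the subsets that are not good. Since $W^\top W=V^\top V+(W-V)^\top(W-V)$, one has $\varphi(V)\ge\varphi(W)-\|W-V\|_{HS}^2$. By Lemma \ref{lem:spectral}, $\E\varphi(V)\ge c_1g-c_1g/2$. From now on, we fix utilities for which
\[
\gamma:=\varphi(V)\ge c_1g/2.
\]

Let $U$ be obtained by truncating the singular values of $V$ at $1$, so that $\|U\|\le1$ and $\|U\|_{HS}^2=\gamma$. By \eqref{eq:linear} and the inequality $w_A\min\{r,m_A\}/r\ge t_A$,
\[
\|p^\theta-p^{\theta'}\|_*\ge\frac{\|V(\theta-\theta')\|_2}{4K\sqrt L}\ge\frac{\|U(\theta-\theta')\|_2}{4K\sqrt L}.
\]
Set $\eta=\sqrt\gamma/(20K\sqrt L)$, and consider the sign vectors $\theta$ for which $p^\theta$ lies in a given ball of radius $\eta$. Any two of them satisfy $\|U(\theta-\theta')\|_2<\sqrt\gamma/2$. By (S), they form a fraction at most $2e^{-c\gamma}$ of all sign vectors. They do not exhaust them, since $\E\|U(\theta-\theta')\|_2^2\ge\gamma$ for fixed $\theta'$. Covering $\cQ$ by balls of radius $\eta$ therefore requires at least
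\begin{equation}\label{eq:cover}
\max\{2,e^{c\gamma}/2\}\ge e^{c_2\gamma}
\end{equation}
balls, where $c_2=c/2$.

\subsection{Proof of the lower bound}

Let $J=\lceil\log_2(2\sqrt N/\eta)\rceil$. One has $J\ge1$ by \eqref{eq:cover}, and $J\le CK\ell$ by \eqref{eq:g}. We claim that for some $\delta\ge\eta$, a ball of radius $2\delta$ centered in $\cQ$ contains $M\ge e^{c_2\gamma/J}$ points of $\cQ$ at mutual distances greater than $\delta$. Otherwise, start from the ball of radius $2^J\eta$ around $p^0$ and halve the radius $J$ times, using maximal separated sets as new centers. The resulting cover contradicts \eqref{eq:cover}.

In particular $M\ge2$. Set $\varepsilon^2=\min\{\eta^2,(\log M)/128\}$, and contract these points toward the center of the ball by the factor $\varepsilon/\delta\le1$. They remain in $\cQ$ by convexity, and their mutual distances now lie in $(\varepsilon,4\varepsilon]$.

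By \eqref{eq:equivalence}, the corresponding laws of the dataset have divergences at most $64\varepsilon^2\le\frac12\log M$. Their marginals are separated by more than $\varepsilon/\sqrt{4e}$ for the distance $(\sum_Aw_AH^2)^{1/2}$. Applying (B) to the test that selects the point nearest to a given estimator, we obtain
\[
NR_N^{H^2}(\nu)\ge c\varepsilon^2\ge c\min\Big\{\frac\gamma{K^4},\frac\gamma{K\ell}\Big\}\ge\frac{cD}{K^8\ell^2}.
\]
This completes the proof of Theorem \ref{th:main}. \qed

\begin{proof}[Proof of Corollary \ref{cor:ties}]
Both proofs use only the following facts. The observation is a function of $\sigma_{|A}$ with $2\le m_A\le K!$ values. It is uniform when $\sigma$ is uniform. It satisfies Lemma \ref{lem:top}. All three hold with ties. The upper bounds for the other losses follow from Pinsker's inequality. For the lower bounds, $P_A^0\ge1/(2K!)$ shows that the $M$ models are also separated in Euclidean distance, and $\|P-Q\|_2\le2\TV(P,Q)$.
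\end{proof}

\section{Proof of the criterion for transfer}\label{sec:transfer}

In this section, constants depend on $K$.

\subsection{Upper bound}

\begin{lemma}[Agreement sets]\label{lem:agreement}
For every function $\xi$ on $k$-subsets and all $\sigma,\sigma'\in\Sn$,
\[
\Big|\sum_B\xi(B)\,\mathbb I\{\sigma_{|B}=\sigma'_{|B}\}\Big|\le C(\log n)^{2k-2}\|\xi\|_\square.
\]
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_k$ be complex functions on $[n]$ bounded by $1$. Consider the sum of $\xi(\{b_1,\dots,b_k\})\prod_if_i(b_i)$ over tuples of distinct items. It equals $k^k$ times the mean, over uniform $k$-colorings of $[n]$, of the same sum restricted to tuples in which each $b_i$ has color $i$. Split each $f_i$ into four parts with values in $[0,1]$. By multilinearity, the sum is at most $(4k)^k\|\xi\|_\square$ in modulus.

The indicator in the statement is the sum, over the orderings $(b_1,\dots,b_k)$ of $B$, of
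\[
\prod_{i<k}\mathbb I\{\sigma(b_i)<\sigma(b_{i+1})\}\,\mathbb I\{\sigma'(b_i)<\sigma'(b_{i+1})\}.
\]
The Fourier expansion of an interval of $\mathbb Z/2n\mathbb Z$ gives, for $x,y\in[n]$,
\begin{equation}\label{eq:fourier}
\mathbb I\{x<y\}=\sum_h\alpha_he^{\mathrm i\pi h(y-x)/n}\qquad\text{with}\qquad\sum_h|\alpha_h|\le C\log n.
\end{equation}
Expanding the $2k-2$ factors concludes the proof.
\end{proof}

Let $x=N/(n\log n)$ and let $\lambda$ attain $\kappa(x)$. For $\sigma\in\Sn$, define $F_\sigma(p)=\sum_B\lambda(B)P_B(\sigma_{|B})$. One observation $(A,\Pi)$ gives the unbiased estimate
\[
\sum_{B\subset A,\,|B|=k}\frac{\lambda(B)}{\bar\nu(B)}\,\mathbb I\{\Pi_{|B}=\sigma_{|B}\},
\]
whose second moment is at most $v=\binom Kk\sum_B\lambda(B)^2/\bar\nu(B)$. Clip it at $\pm\sqrt{vx}$, which creates a bias of at most $\sqrt{v/x}$, and let $\widehat F_\sigma$ be the average over the dataset. Bernstein's inequality and a union bound over $\Sn$ give
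\[
\E\max_\sigma|\widehat F_\sigma-F_\sigma(p)|\le C\sqrt{v/x}.
\]

Let $\widehat p$ be a ranking model that minimizes $\max_\sigma|\widehat F_\sigma-F_\sigma(\widehat p)|$, and set $f=\widehat p-p$. Then $\|f\|_1\le2$ and
\[
\|M_Bf\|_2^2=\sum_{\sigma,\sigma'}f(\sigma)f(\sigma')\,\mathbb I\{\sigma_{|B}=\sigma'_{|B}\}.
\]
Writing $\mu=(\mu-\lambda)+\lambda$ and applying Lemma \ref{lem:agreement}, we get
\[
\sum_B\mu(B)\|M_Bf\|_2^2\le C(\log n)^{2k-2}\|\mu-\lambda\|_\square+\sum_\sigma f(\sigma)\big(F_\sigma(\widehat p)-F_\sigma(p)\big).
\]
The last sum has expectation at most $C\sqrt{v/x}$. The upper bound follows from the Cauchy--Schwarz inequality. \qed

\subsection{Lower bound}

By the minimax theorem, $\kappa(N)=\sum_B\mu(B)X(B)$ for some $X$ in the convex hull of the box indicators and their opposites, such that
\begin{equation}\label{eq:dual}
N\sum_B\bar\nu(B)X(B)^2\le1.
\end{equation}
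We turn $X$ into a difference of two ranking models. Some care is needed, because cancellations between boxes must persist on observed subsets of size larger than $k$.

Color the items with $k$ colors, and call a $k$-subset \emph{rainbow} if it contains all of them. By averaging, we can fix a coloring with
\[
\sum_{B\text{ rainbow}}\mu(B)|X(B)|\ge\frac{k!}{k^k}\,\kappa(N).
\]
Split each box according to the $k!$ matchings between its sides and the colors. On rainbow subsets, this gives
\[
X(B)=\sum_l\alpha_l\prod_{b\in B}x_l(b),\qquad\text{with}\quad x_l\in\{0,1\}^n\quad\text{and}\quad\sum_l|\alpha_l|\le k!.
\]

Give each item a low and a high utility, all distinct, arranged so that
\begin{equation}\label{eq:gadget}
\text{lows of color }1\ <\ \text{other lows}\ <\ \text{highs of color }1\ <\ \text{other highs}.
\end{equation}
Suppose that each item $b$ independently takes its high utility with probability $y_b$. The marginal on $A$ is then a multi-affine function $\sum_{B\subset A}Z_{A,B}\prod_{b\in B}y_b$, whose vector coefficients satisfy $\|Z_{A,B}\|_1\le2^{|B|}$. In a rainbow subset $B$, the item $a$ of color $1$ comes first with probability $y_a\prod_{b\in B\setminus\{a\}}(1-y_b)$. Hence $\|Z_{B,B}\|_1\ge1$.

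For $t\in[0,1]^k$, let $p_{l,t}$ be this model with $y_b=t_ix_l(b)$ for $b$ of color $i$. If $|A|\le K$, then $M_Ap_{l,t}$ is a polynomial of degree at most $K$ in each $t_i$. By Lagrange interpolation, the coefficient of $t_1\cdots t_k$ in any such polynomial is a fixed linear combination of its values on $\{0,1/K,\dots,1\}^k$. Apply this combination to the $p_{l,t}$, and sum over $l$ with weights $\alpha_l$. We obtain a function $f$ on $\Sn$, with sum zero and $\|f\|_1\le C$, such that
\[
M_Af=\sum_{B\subset A\text{ rainbow}}X(B)Z_{A,B}\qquad\text{whenever }|A|\le K.
\]

For a small constant $c_0$, the two functions
\[
p^\pm=\frac1{2\,n!}+\frac{|f|}{2\|f\|_1}\pm c_0f
\]
are ranking models, with marginals at least $1/(2K!)$ on $\cA$. By \eqref{eq:dual}, the divergences between the two laws of the dataset are at most
\[
Cc_0^2N\sum_A\nu(A)\|M_Af\|_2^2\le Cc_0^2N\sum_B\bar\nu(B)X(B)^2\le\tfrac12\log2.
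\]
On the other hand, $\TV(P_B^+,P_B^-)\ge c_0|X(B)|$ for every rainbow $B$. Inequality (B) with $M=2$ gives $\mathcal E_N(\nu,\mu)\ge c\,\kappa(N)$, which completes the proof of Theorem \ref{th:transfer}. \qed

\section{The computational challenge}\label{sec:computation}

The estimators above are not efficient. For pairwise comparisons, one can use the max-norm relaxation of \cite{SS,CZ}. Related relaxations of orders appear in \cite{HKS}.

\begin{proposition}[Pairs]\label{prop:pairs}
If $K=2$ and $\nu$ is given, an estimator computable in time polynomial in $n$ and $N$ has squared Euclidean risk at most $C\rho\log n$.
\end{proposition}

The proof is given in Appendix \ref{app:pairs}. For triples there is an obstruction, analogous to the one found in \cite{BM} for tensor completion. Split $[n]$ into three equal groups, and let $\nu_3$ be uniform on the triples with one item in each. In the \emph{noisy 3-XOR problem}, a vector $x\in\{\pm1\}^n$ is hidden. One observes triples $\{a,b,c\}\sim\nu_3$ labeled by $x_ax_bx_c$, each label being flipped with probability $1/4$. The goal is to predict $x_ax_bx_c$ on a fresh triple. This is conjectured to be impossible in polynomial time from $n^{3/2-\epsilon}$ observations; see \cite{Alekhnovich,FPV}.

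\begin{proposition}[Triples]
A polynomial-time estimator with vanishing worst-case Hellinger risk under $\nu_3$ yields a polynomial-time algorithm for noisy 3-XOR with vanishing error and the same sample size.
\end{proposition}

\begin{proof}
Use the utilities \eqref{eq:gadget}, with the groups as colors. Draw $\omega\in\{\pm1\}^3$ so that its product is $1$ with probability $3/4$, and so that it is uniform given its product. An item $a$ of group $i$ takes its high utility if and only if $x_a\omega_i=1$. This defines a ranking model.

On a triple, the three signs $x_a\omega_i$ are uniform given their product, and this product is distributed as the noisy label. The rankings can thus be simulated from the labels. The item of the first group comes first exactly when the signs are $(+,-,-)$. This has probability $3/16$ if $x_ax_bx_c=1$ and $1/16$ otherwise. It suffices to threshold its estimate at $1/8$.
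\end{proof}

By Theorem \ref{th:main}, the minimax risk under $\nu_3$ vanishes as soon as $N/n\to\infty$. Under the conjecture, it is therefore not attainable efficiently.

\section{Discussion and future directions}\label{sec:discussion}

Three gaps remain. First, we have not optimized the powers of $K$ and $\ell$ in Theorem \ref{th:main}, and we do not determine the risk up to a constant factor. Second, Theorem \ref{th:transfer} determines the error only up to a square root and logarithms, and the sample size up to a factor $n\log n$. Third, the minimax risk ignores how the subsets overlap, but computation may well depend on it. It would be interesting to characterize the designs for which $D/N$ is attainable in polynomial time.

\section{Conclusion}

The mere existence of a probability distribution behind incomplete rankings is enough to generalize across subsets. The cost of learning the marginals is measured by an effective dimension that is computed item by item, and that can be far smaller than the number of identifiable parameters. The subsets outside the design to which information transfers are described by the cut norm.

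\appendix

\section{Proof of Lemma \ref{lem:top}}\label{app:top}

We first show that $\tau_k>0$, with or without ties. Let $S$ be a set of items whose size is that of the first block. Choose two values for each utility as in \eqref{eq:gadget}, with $S$ as color $1$. Exactly one of the $2^k$ choices puts $S$ on top. The $k$-fold mixed difference of $f$ is thus nonzero on a set of positive measure, so $\prod_b(\mathrm{Id}-\E_b)f\ne0$. This settles the case of ties, since there are finitely many lists of block sizes.

It now suffices to show that $\tau_k\to e^{-2}$ without ties. One has
\[
\tau_k=\sum_{j=0}^k(-1)^j\binom kjp_j,\qquad\text{where}\quad p_j=\E\|\E_1\cdots\E_jf\|_2^2.
\]
The $k-j$ remaining utilities cut $[0,1]$ into gaps of lengths $h_0,\dots,h_{k-j}$. A ranking that places $n_i$ of the $j$ integrated items in gap $i$ has conditional probability $\prod_ih_i^{n_i}/n_i!$. There are $j!$ rankings for each vector $(n_i)$. The gaps are uniform on the simplex, so
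\[
\E\prod_ih_i^{2n_i}=\frac{(k-j)!}{(k+j)!}\prod_i(2n_i)!.
\]
Consequently,
\[
p_j=\frac{j!\,(k-j)!}{(k+j)!}\sum_{n_0+\dots+n_{k-j}=j}\ \prod_i\binom{2n_i}{n_i}.
\]
The sum is the coefficient of $x^j$ in $(1-4x)^{-(k-j+1)/2}$. This gives
\[
\binom kjp_j=\frac{2^j}{j!}\prod_{i=0}^{j-1}\frac{k-j+1+2i}{k+1+i}.
\]
Each ratio lies in $(0,1]$ and tends to $1$ as $k\to\infty$. By dominated convergence, $\tau_k\to\sum_j(-2)^j/j!=e^{-2}$. \qed

\section{Proof of Proposition \ref{prop:pairs}}\label{app:pairs}

Call a pair $A=\{a,b\}$ \emph{frequent} if $w_A>\max\{1,\min\{r_a,r_b\}\}$. A frequent pair contributes at least $1$ to the smaller of $r_a$ and $r_b$ in \eqref{eq:resolution}, so there are at most $D$ of them. We estimate each by its empirical distribution, or by the uniform one if it is not observed. The mean squared error is at most $C/w_A$, so these pairs contribute at most $CD/N$ to the risk.

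By \eqref{eq:fourier}, the matrix of the probabilities $\mathbb P(a\succ b)$ has max-norm at most $C\log n$. On the observations of the other pairs, we perform least squares over the matrices with entries in $[0,1]$ and max-norm at most $C\log n$. This is a semidefinite program, which we solve to precision $1/N\le\rho$. By Grothendieck's inequality, the unit ball of the max-norm is contained in twice the convex hull of the rank-one sign matrices \cite{SS}. Symmetrization and contraction then bound the contribution of these pairs by
\[
\frac CN+\frac{C\log n}N\,\E\max_{x,y\in\{\pm1\}^n}\sum_i\epsilon_ix_{a_i}y_{b_i},
\]
where the $\epsilon_i$ are independent signs and $i$ runs over these observations.

Let $N_a$ be the number of these observations that contain $a$, and let $S_j=\{a:N_a\ge4^j\}$. At most $4^{j+1}|S_j|$ observations satisfy $4^j\le\min\{N_{a_i},N_{b_i}\}<4^{j+1}$, and they involve only items of $S_j$. Given the observed pairs, a union bound over $4^{|S_j|}$ choices of signs shows that they contribute at most $C2^j|S_j|$ to the expected maximum. The sum over $j$ is at most $C\sum_a\sqrt{N_a}$.

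Finally, a pair $A\ni a$ that is not frequent has $s_A(r_a)\ge w_A/\max\{1,r_a\}$. Hence $\E N_a\le r_a\max\{1,r_a\}$, and
\[
\E\sqrt{N_a}\le\min\left\{\E N_a,\sqrt{\E N_a}\right\}\le r_a.
\]
Summing over $a$ concludes the proof. \qed

\end{document}
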